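\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\GG}{\mathbf G}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\git}{/\!\!/}
\newcommand{\Nilp}{\operatorname{Nilp}}
\newcommand{\Adm}{\operatorname{Adm}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\sect}[1]{\bigskip\refstepcounter{section}\noindent{\bf \S\thesection. #1.}\ }

\begin{document}

\begin{center}
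{\bf TOPOLOGICAL TRIVIALITY OF THE NON-LINEAR DEFORMATION\\
OF THE HITCHIN NILPOTENT CONE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Introduction.} Let $C$ be a smooth hyperplane section of a $K3$ surface $S$. Donagi, Ein and Lazarsfeld \cite{DEL} showed that Mukai's space of sheaves supported on curves in $|nC|$ degenerates to Hitchin's space of rank $n$ Higgs bundles on $C$. The sheaves supported on $nC$ form the Mukai nilpotent cone, which specializes to the cone of nilpotent Higgs bundles. The main theorem of \cite{DEL} carries one property across this degeneration: when rank and degree are coprime the Mukai cone is Lagrangian, as Laumon \cite{L} had proved for the Hitchin cone. Our aim is to decide when the degeneration preserves the entire topology of the cone.

The answer does not depend on the degree. We prove that \emph{the family of nilpotent cones is topologically trivial if and only if the curve $\lfloor n/2\rfloor C\subset S$ retracts onto $C$}. In particular the two cones are always homeomorphic for $n\le 3$, and in the coprime case they are also embedded in the same way in their symplectic manifolds. For a general hyperplane section, on the other hand, triviality fails in every rank $n\ge4$.

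The Lagrangian property is now known without coprimality, by Matsushita's theorem on Lagrangian fibrations \cite{Ma}; see also the dimension bounds of Yuan \cite{Y}. The degeneration has been developed and applied in \cite{dCMS,Z,BF,T}. The closest earlier comparisons of the two cones proceed one stratum at a time. In rank two the strata are affine bundles with the same linear part \cite[\S3]{DEL}, and this analysis was continued in \cite{CK,He,SV}. The question here is whether the strata are attached to one another in the same way.

In \S1 we put the deformation in a normal form and state the theorem. In \S2 we construct the trivialization by integrating a controlled vector field, in the manner of Thom and Mather \cite{Mt}. In \S3 we find the obstruction, namely the cross-ratio of four rigid subsheaves of a stable sheaf. The use of pencils on $C$ to detect its infinitesimal neighborhoods is in the spirit of \cite{BM,V}, and the link with topology is a theorem of A'Campo \cite{A}. The last section records what remains open.

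The ground field is $\C$, and topological statements refer to the classical topology. We write $K$ and $T$ for the canonical and tangent bundles of $C$.

\sect{The Two Nilpotent Cones, and the Deformation}
Let $S\subset\PP^g$ be a smooth $K3$ surface and $C$ a smooth hyperplane section. Thus $C$ is non-hyperelliptic of genus $g\ge3$. Fix integers $n\ge1$ and $k$. As in \cite{DEL}, let $\Nilp(\overline\M)$ and $\Nilp(\overline\HH)$ be the moduli spaces of semistable sheaves of multiplicity $n$ along $C$ and Euler characteristic $k+n^2(1-g)$ on the curves $nC\subset S$ and $nC\subset T^*C$ respectively. Sheaves of the second kind are nilpotent Higgs bundles of rank $n$ and degree $e=k+(n^2-n)(1-g)$.

Near $C$, the degeneration of \cite{DEL} is the deformation to the normal cone. This is a smooth family of surfaces $S_t$, $t\in\C$, with $S_0=T^*C$ and $S_t\cong S$ for $t\ne0$. Put $R_t=nC\subset S_t$. Simpson's relative moduli space \cite{S}, taken with its reduced structure, gives a projective morphism
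\[
t:\N\longrightarrow\C,\qquad \N_0=\Nilp(\overline\HH),\qquad \N_t\cong\Nilp(\overline\M)\quad(t\neq0).
\]

Let $\ell\ge 2$ be the least integer for which there is no retraction $\ell C\to C$, where $\ell C\subset S$, and set $m=\ell-1$. Thus $\ell=2$ exactly when the normal sequence of $C$ in $S$ does not split. This is the case for a general hyperplane section \cite{BM}.

Fix a point $p\in C$ and an affine neighborhood $U$ of $p$ with \'etale coordinate $z$. Let $y$ be the corresponding fibre coordinate on $T^*U$, and put $U'=C-\{p\}$. We regard sections of $T^i$ as functions on $T^*C$.

\begin{lemma}\label{normal}
One has $\ell\le5$. The formal neighborhood of $C$ in $S$ is obtained from those of the zero sections in $T^*U$ and $T^*U'$ by gluing with the exponential of the Hamiltonian field of a series $\sum_{i\ge\ell}\eta_i$. Here $\eta_i\in\Gamma(U\cap U',T^i)$, and $\eta_\ell$ has non-zero class in $H^1(C,T^\ell)$.
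\end{lemma}

\begin{proof}
Since $U$ and $U'$ are affine, their formal neighborhoods in $S$ and in $T^*C$ are isomorphic. After a change of fibre coordinate the isomorphisms are symplectic. The transition map is then symplectic and unipotent, so it is the exponential of the Hamiltonian field of a series $\sum_{i\ge2}\eta_i$. Note that the field of $\eta(z)y^i$ is $i\eta y^{i-1}\partial_z-\eta'y^i\partial_y$. If the lowest term of the series is a coboundary, we remove it by changing the charts.

Suppose that all the terms with $i\le5$ could be removed. Then there is a retraction $\pi:5C\to C$ with $\OO_{5C}(C)=\pi^*K$. As $H^1(S,\OO(-4C))=0$, the sections $\pi^*H^0(K)$ extend to linear forms on $S$. The canonical curve is cut out by equations of degree at most four. Evaluated on these linear forms, the equations vanish on $5C$ and hence on $S$. So $S$ is a cone, which is absurd.

The process therefore stops at some $j\le5$ with $[\eta_j]\ne0$. Then $(j-1)C$ retracts onto $C$, and uniquely so because $H^0(T^i)=0$ for $i>0$. The obstruction to extending the retraction to $jC$ is $j[\eta_j]$. Hence $j=\ell$.
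\end{proof}

The value $\ell=5$ occurs for the section $w=0$ of a quartic $w^4=f(x_0,x_1,x_2)$.

The curve $R_t$ is glued by the automorphism $g_t$ associated to $\sum t^{i-1}\eta_i$. We need two consequences of this. First, to first order in $\epsilon$,
\begin{equation}\label{theta}
g_{t+\epsilon}=g_t\circ(1+\epsilon\theta),\qquad \theta=y^m(a\,\partial_z+b\,y\partial_y),
\end{equation}
where $a,b$ are functions of $z,y,t$. Indeed, the fields of this shape form a Lie algebra. Second, the $\ell$-fold curves $\ell C\subset S_t$ depend only on $u=t^m$. They are glued by
\begin{equation}\label{ufamily}
1+u\,\eta\,y^m\partial_z,\qquad \eta=\ell\,\eta_\ell .
\end{equation}

Our main result is the following.

\begin{theorem}\label{main}
Let $k$ be arbitrary.

\noindent{\rm (i)} If $n<2\ell$, then $\N$ is homeomorphic over $\C$ to $\N_0\times\C$. In particular $\Nilp(\overline\M)$ is homeomorphic to $\Nilp(\overline\HH)$.

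\noindent{\rm (ii)} If $n\ge2\ell$, then $\N_0$ contains a stable point no neighborhood of which in $\N$ is homeomorphic, over a disc in $\C$, to a product.
\end{theorem}

Under the hypothesis of \cite[Theorem 2.1]{DEL}, part (i) also determines how the Lagrangian cone lies in the Mukai space $\M$. Let $\HH_0$ be the moduli space of stable Higgs bundles of rank $n$ and degree $e$.

\begin{corollary}\label{ambient}
If $n<2\ell$ and $k$ is prime to $n$, then there is a homeomorphism of $\HH_0$ onto an open subset of $\M$ which takes the Hitchin nilpotent cone onto the Mukai nilpotent cone.
\end{corollary}

\begin{proof}
Let $\mathcal W\supset\N$ be the relative moduli space of stable sheaves with proper support on the surfaces $S_t$, and put $\tilde g=n^2(g-1)+1$. The fibre $\mathcal W_0=\HH_0$ is smooth and connected of dimension $2\tilde g$, with proper Hitchin map \cite{N,S}. It meets the closure of $\mathcal W-\mathcal W_0$, which has pure dimension $2\tilde g+1$, along the stable bundles on $C$. So it lies in that closure, and $\mathcal W\to\C$ is smooth along it.

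Let $O\subset\HH_0$ be the preimage of the open unit ball under the Hitchin map. Rescaling Higgs fields shows that the pairs $(O,\N_0)$ and $(\HH_0,\N_0)$ are homeomorphic. For small real $t$, the flow of a smooth lift of $\partial_t$ identifies $O$ with a neighborhood of $\N_t$ in $\mathcal W_t$. The theorem then gives embeddings $\N_0\cong\N_t\subset O$ which tend uniformly to the inclusion as $t\to0$. Their images are finite unions of submanifolds of real codimension at least six, so they have locally simply connected complement. By theorems of Bryant--Seebeck and Miller \cite[Ch.~5]{DV}, an embedding with this property of a compact subpolyhedron of codimension $\ge3$ in a manifold of dimension $\ge5$ is ambient isotopic to the inclusion, once it is close enough to it.
\end{proof}

\sect{Triviality in Low Rank}
In this section $n\le2m+1$. We will lift $\partial_t$ to a continuous vector field on $\N$ which has a flow. The bound on $n$ enters through two lemmas of linear algebra.

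Let $\Lambda$ be a principal ideal domain containing $\C$, with fraction field $\KK$. Let $V$ be a free $\Lambda$-module of rank $n$ with a nilpotent endomorphism $y$. Let $\vartheta$ be one of two kinds of derivation of $\Lambda[y]$: a derivation $\partial$ of $\Lambda$, with $\partial y=0$, or else $y\partial_y$. A Jordan basis identifies $V_\KK$ with $\bigoplus\KK[y]/y^{\lambda_i}$, and we write $\nabla$ for $\vartheta$ acting on each summand. Call the operators
\[
y^m\nabla+c,\qquad c\in\KK[y],
\]
\emph{admissible}. At most one $\lambda_i$ exceeds $m$, so $y^m$ times any $\KK[y]$-endomorphism of $V_\KK$ lies in $\KK[y]$. Hence the notion does not depend on the Jordan basis.

\begin{lemma}\label{lattice}
Some admissible operator preserves $V$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. If $y$ has two or more Jordan blocks, then $V^\flat=V\cap yV_\KK$ has rank at most $2m-1$. Take an operator $D^\flat$ preserving $V^\flat$ which is admissible for the exponent $m-1$. Then $D^\flat\circ y$ has the required properties.

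If there is one block, then any operator obeying the Leibniz rule for $y^m\vartheta$ is admissible. Choose a basis of $V$ in which the matrix $\phi$ of $y$ is strictly upper triangular. We look for the operator in the form $\phi^m\partial+X$ if $\vartheta=\partial$, and in the form $X$ if $\vartheta=y\partial_y$. The condition on the matrix $X$ is
\[
[X,\phi]=\phi^m\psi,
\]
where $\psi=-\partial\phi$ or $\psi=\phi$ respectively. In both cases $\psi$ is strictly upper triangular. Write $\psi=\psi_1+\psi_2$, where $\psi_1$ consists of the first $m$ rows. Then $\phi^m\psi_1=0$. The first $m+1\ge n-m$ columns of $\psi_2$ vanish, so $\psi_2\phi^m=0$. Thus $X=-\sum_{i=0}^{m-1}\phi^i\psi_2\phi^{m-1-i}$ is a solution.
\end{proof}

The operator can also be made compatible with specialization, even when the Jordan type drops.

\begin{lemma}\label{special}
Suppose that $\Lambda$ is a discrete valuation ring, and that $\tau\ne0$ is a non-unit with $\vartheta\tau=0$. Assume that $V/\tau^{4n}V$ has a Jordan basis. Then some admissible operator preserves $V$ and acts modulo $\tau$ as $y^m\vartheta$ on each block of this basis.
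\end{lemma}

\begin{proof}
Lift the basis to a basis $(e_a)$ of $V$, so that $y\equiv y_0\pmod{\tau^{4n}}$ for a constant Jordan matrix $y_0$ with blocks $\lambda_1\ge\lambda_2\ge\cdots$. If $\vartheta=\partial$, let $\nabla_0$ be $\partial$ acting on coordinates. Otherwise let $\nabla_0$ be diagonal, with entries $0,1,2,\dots$ on each block. Give the vectors of a block of size $j$ the weights $w_a=1-j,3-j,\dots,j-1$, so that $y_0$ has weight $2$.

The lattice with basis $\tau^{-w_a}e_a$ is preserved by $y'=\tau^{-2}y$, whose matrix is congruent to $y_0$ modulo $\tau^{2n}$. Lemma \ref{lattice} gives an admissible operator $y'^m\nabla_0+X'$, with $X'$ integral in the new basis. Choose a graded complement $\mathfrak c\subset\mathfrak{gl}_n(\C)$ to the span of the powers $y_0^j$, $j\ge m$. After subtracting a polynomial in $y'$ we may assume that $X'\in\mathfrak c\otimes\Lambda$. The Leibniz rule gives $[X',y_0]\equiv0\pmod{\tau^{2n}}$.

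Maps from the $i$-th to the $j$-th block, for $(i,j)\ne(1,1)$, have weight at most $\lambda_i+\lambda_j-2\le n-2<2m$. So $\operatorname{ad}y_0$ is injective on the part of $\mathfrak c$ of weight $\ge2m$. Therefore the components $X'_w$ of weight $w\ge2m$ are divisible by $\tau^{2n}$. Now multiply the operator by $\tau^{2m}$ and return to the basis $(e_a)$. We obtain
\[
y^m\nabla_0+\sum_{w\le 2n-2}\tau^{2m-w}X'_w,
\]
and every term of the sum is divisible by $\tau$.
\end{proof}

We return to sheaves. Write $\N=(Q\git\GG)_{\rm red}$, where $Q$ is the semistable part of a relative Quot scheme and $\GG$ is a general linear group. Embed $Q\git\GG$ in some $\PP^N\times\C$. All vectors below are tangent vectors of this ambient manifold.

Over $U$ our sheaves are rank $n$ bundles with a nilpotent endomorphism $y$. The \emph{type} of a sheaf is the Jordan type $\lambda$ of $y$ at the generic point. Let $\N^\lambda\subset\N$ be the set of points whose polystable representative has type $\lambda$. Let $r_j$ be the rank of the $j$-th power of a matrix of type $\lambda$. The Taylor coefficients at $p$ of the minors of size $r_j+1$ of $y^j$, for all $j$, generate an invariant ideal $I_\lambda\subset\OO_Q$. Put $J_\lambda=(I_\lambda^\kappa)^\GG$, with $\kappa$ as in the next lemma. Its zero set is $\bigcup_{\nu\le\lambda}\N^\nu$, for the dominance order.

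\begin{lemma}\label{lift}
Let $\kappa$ be sufficiently divisible. Then every holomorphic arc in $\N$ not contained in the zero set of $J_\lambda$ lifts, after a ramified base change, to an arc in $Q$ whose general member is polystable and along which $J_\lambda$ and $I_\lambda^\kappa$ generate the same ideal.
\end{lemma}

\begin{proof}
We may assume that $Q$ is affine. Choose an equivariant map $\Phi$ from $Q$ to a representation $W$, whose coordinates generate $I_\lambda$. The algebra $\OO(Q\times W)^\GG$ is generated over $\OO(Q)^\GG$ by finitely many elements which are homogeneous of positive degree on $W$. Let $\kappa$ be a common multiple of these degrees.

After a base change, the punctured arc lifts to a meromorphic family $q(s)$ of points with closed orbit, and the order of $J_\lambda$ along it is $\kappa d$ with $d$ an integer. All invariants are then bounded on $(q(s),s^{-d}\Phi(q(s)))$. By the valuative property of affine quotients, this family extends over $s=0$ after a further base change and a meromorphic translation by $\GG$. Along the resulting arc $I_\lambda$ has order at least $d$. The opposite inequality holds because $J_\lambda\subset I_\lambda^\kappa$.
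\end{proof}

Next we produce vectors. Fix a closed coordinate disc $\Delta\subset U$ centered at $p$. Let $\mathcal F$ be a family of our sheaves over a complex space $B$, and let $\Gamma\subset\Delta$ be a circle about $p$. Suppose that $D$ is an $\OO_B$-linear operator on $\mathcal F$, defined near $\Gamma\times B$, which obeys the Leibniz rule for $\theta$. Cut the trivial first order deformation of $\mathcal F$ along $\Gamma$, and glue it again by $1+\epsilon D$. By \eqref{theta} this is a family on the curves $R_{t+\epsilon}$. It defines a vector field $v_D$ along $B\to Q\git\GG$ with $v_D(t)=1$. Since $y$ is unchanged near $p$, we have
\begin{equation}\label{control}
v_D(f)\in I_\lambda^j\,\OO_B\qquad\text{for all } f\in(I_\lambda^j)^\GG .
\end{equation}

Call $\Gamma$ \emph{good} for a sheaf $F$ if $F$ has a Jordan basis near each point of $\Gamma$. All but finitely many circles are good. Call $D$ \emph{admissible} if in such bases it is $\theta$, acting on each block, plus a function of $(z,y)$. For $x\in\N$ with polystable representative $F$, let $\Adm(x)$ be the set of all the vectors $v_D$, with $D$ admissible near a good circle.

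Lemma \ref{lattice}, over the ring of functions holomorphic near $\Delta$, gives operators $D_1,D_2$ for $\vartheta=\partial_z$ and $y\partial_y$. Then $aD_1+bD_2$ is admissible on every good circle. Any other admissible operator differs from it by a function. So $\Adm(x)$ is a coset of the image of $H^1(R_t,\OO)$ under the infinitesimal action of the Picard group. Moreover the union of the sets $\Adm(x)$ is constructible. Indeed, for an irreducible subvariety $B\subset Q$, Lemma \ref{lattice} over the local ring of $p$ on $C_{\C(B)}$ gives a representative of the coset which is algebraic on a dense open subset of $B$.

A continuous vector field $v$ along an open subset of $\N$, with $v(t)=1$, will be called \emph{tame} if for every $\lambda$ the following hold near each point of $\N^\lambda$:

(a) on $\N^\lambda$, the field $v$ is a combination with $C^\infty$ coefficients of holomorphic fields tangent to $\N^\lambda$;

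(b) one has $\sum|v(f_i)|\le{\rm const}\cdot|J_\lambda|$, where the $f_i$ are local generators of $J_\lambda$ and $|J_\lambda|=\sum|f_i|$.

\noindent Tame fields can be patched by smooth partitions of unity.

\begin{proposition}\label{tame}
Every vector $w\in\Adm(x)$ is the value at $x$ of a tame field defined near $x$.
\end{proposition}

\begin{proof}
Let $x\in\N^\lambda$. By descending induction we may assume the result for all types $\nu>\lambda$.

We first construct the field along $\N^\lambda$. The vector $w$ comes from an admissible operator on the polystable sheaf $F$, defined near a closed annulus $A$ made of good circles. The condition that $y^j$ have rank $\ge r_j$ on all of $A$, for all $j$, is open and invariant, and it holds on the closed orbit over $x$. So it holds on the preimage in $Q$ of a small Stein neighborhood $\Omega$ of $x$. (See \cite{Sn} for the analytic properties of the quotient.) In particular all points of $\Omega$ have type $\ge\lambda$.

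Let $Q^\lambda$ be the Stein subspace of this preimage defined by $I_\lambda$. Over $A^\circ\times Q^\lambda$ the powers of $y$ have locally free cokernels, so Jordan bases exist locally. The admissible operators there form a torsor under the coherent sheaf $\OO[y]/y^{\lambda_1}$, and so there is a global one, $D^\lambda$. Average it over a maximal compact subgroup of $\GG$, and add a function so that it gives $w$ at $x$. Then $v_{D^\lambda}$ is invariant, so it is the pull-back of an ambient holomorphic field $\tilde v$, with $\tilde v(t)=1$ and $\tilde v(x)=w$. By \eqref{control}, $\tilde v$ preserves the ideal of $Q^\lambda\git\GG$. In characteristic zero it also preserves the radical, so it is tangent to $\N^\lambda$.

For a vector $v$ at a point of $\Omega-\N^\lambda$, set
\[
c(v)=\frac{|v-\tilde v|}{|J_\lambda|^{1/4n\kappa}}+\frac{\sum|v(f_i)|}{|J_\lambda|}.
\]
We claim that the infimum of $c$ on $\Adm(x')$ is bounded as $x'\to x$. This infimum is a subanalytic function of $x'$. By the curve selection lemma it is enough to bound it along each real analytic arc, and hence along each holomorphic arc through $x$.

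Lift such an arc as in Lemma \ref{lift}, with parameter $s$. After a base change, $I_\lambda$ generates the ideal $(\tau^{4n})$, where $\tau$ is a power of $s$. Let $\Lambda$ be the local ring of $U\times\operatorname{Spec}\C\{s\}$ at the generic point of the special fibre. Modulo $\tau^{4n}$ the arc lies in $Q^\lambda$, so Lemma \ref{special} applies to the family over $\Lambda$. It gives operators $D_1,D_2$ for $\partial_z$ and $y\partial_y$. Put $D=aD_1+bD_2$.

Choose a circle $\Gamma\subset A^\circ$ along which $D$ and the basis used in that lemma are regular, and which is good for all small $s$. This excludes only finitely many circles. Near $\Gamma$ and modulo $\tau$, the operators $D$ and $D^\lambda$ are both admissible. After adding a function to $D$ we may suppose that they agree modulo $\tau$, so that $v_D\equiv\tilde v\pmod\tau$. Also $v_D(f_i)\in(\tau^{4n\kappa})$ by \eqref{control}, while $|J_\lambda|$ is comparable to $|\tau|^{4n\kappa}$. Thus $c(v_D)$ is bounded. Since $v_D(s)$ is an admissible vector for small $s\ne0$, the claim follows.

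Shrink $\Omega$, and let $c_0$ be a strict bound for the infimum. By induction, near each point of $\Omega-\N^\lambda$ there is a tame field with $c<c_0$. As $c$ is convex on each tangent space, a partition of unity gives such a field on all of $\Omega-\N^\lambda$. Extend it by $\tilde v$ on $\N^\lambda$. The first term of $c$ shows that the extension is continuous, and the second gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm (i)}]
By Proposition \ref{tame} there is a tame field $v$ on all of $\N$. For $\zeta\in\C$, consider the integral curves in $\N$ of the real field $\zeta v$. By (b) and Gronwall's inequality, the set of times at which such a curve lies in a given $\N^\lambda$ is open. So the curve stays in one stratum. By (a), there is then locally exactly one integral curve through each point. It exists for all time because $\N$ is proper over $\C$. Uniqueness and Ascoli's theorem show that it depends continuously on $\zeta$ and on the initial point. The time one map $\N_0\times\C\to\N$ is therefore a homeomorphism over $\C$, inverted by flowing backwards.
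\end{proof}

\sect{The Obstruction in Higher Rank}
Assume now that $n\ge2\ell$. We will show that if $\N$ is a topological product near certain stable points, then the cocycle $\eta$ of \eqref{ufamily} is a coboundary. These points are built from a pencil on $C$.

\begin{lemma}\label{pencil}
Let $Z$ be a general effective divisor of degree $g-2$. Then $|K-Z|$ defines a simply branched cover $f:C\to\PP^1$ of degree $g$, whose ramification divisor $\Ram$ is disjoint from $Z$. There is a point $p_2\in\Ram$ such that
\[
H^0\bigl(T^\ell(\Ram-p_2+B)\bigr)=0
\]
for a general effective divisor $B$ of degree $\le1$ if $\ell=2$, and of degree $\le3$ if $\ell\ge3$.
\end{lemma}

\begin{proof}
The pencil is free of base points by the general position theorem. Canonical divisors with a triple point, or with two double points, form a family of dimension at most $g-3$ (in the second case by biduality). None of them contains the general divisor $Z$, and this gives the first assertion.

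We have $T^\ell(\Ram)=K^{3-\ell}(-2Z)$. For $\ell\ge3$ this has negative degree, so we may add up to $g\ge3$ general points without creating sections. For $\ell=2$, general double points impose independent conditions, and $h^0(K-2Z)=\max(0,4-g)\le1$. So $K(-2Z-p_2)$ has no sections for a suitable $p_2$. It has degree $1<g-1$, so we may add one general point.
\end{proof}

For a line subbundle $L$ of a rank two bundle $E$, put $\delta(L)=\deg E-2\deg L$. Fix a point $p_1\in\Ram-p_2$.

\begin{lemma}\label{bundle}
There is a rank two bundle $E$ with line subbundles $L_1,\dots,L_4$ whose cross-ratio is $f$, with the following properties. Let $D_{ij}$ be the divisor where $L_i=L_j$, and let $N_i=\mathcal Hom(L_i,E/L_i)$.

\noindent{\rm (a)} The divisors $D_{12}+D_{34}$, $D_{13}+D_{24}$, $D_{14}+D_{23}$ are distinct fibres of $f$. The $D_{ij}$ are reduced, and they are disjoint except that $p_1\in D_{12}\cap D_{34}$ and $p_2\in D_{13}\cap D_{24}$.

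\noindent{\rm (b)} The $N_i$ have degrees $\delta_1,\,2-\delta_1,\,g-1,\,g-1$, where $\delta_1\in\{0,1\}$, and $H^0(N_i)=0$.

\noindent{\rm (c)} Every line subbundle $L\ne L_1$ has $\delta(L)\ge2-\delta_1$, with equality for only finitely many $L$.
\end{lemma}

\begin{proof}
Split the fibre through $p_1$, the fibre through $p_2$, and a general fibre as in (a), with $D_{12}=p_1$ and $\deg D_{13}=\deg D_{14}=\lfloor g/2\rfloor$. In $\OO_C^2$ consider the three constant lines $f(D_{23})$, $f(D_{13})$, $f(D_{12})$ and the tautological line $f^*\OO(-1)$. Let $E\subset\OO_C^2$ consist of the sections which lie in the tautological line along $D_{23}+D_{13}+D_{12}$. Let $L_1,\dots,L_4$ be the subbundles induced by the four lines. They meet along the prescribed divisors, and $\OO(D_{ij})=\det E\otimes L_i^{-1}\otimes L_j^{-1}$. Hence
\begin{align*}
N_1&=\OO(D_{12}+D_{14}-D_{24}),& N_2&=\OO(D_{12}+D_{23}-D_{13}),\\
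N_3&=\OO(D_{13}+D_{23}-D_{12}),& N_4&=\OO(D_{24}+D_{14}-D_{12}),
\end{align*}
which gives the degrees.

In each formula the positive part is a divisor $D+D'$ of degree at most $g$. Here $D$ is a proper part of a fibre and contains a ramification point, and $D'$ is part of the general fibre. We have $h^0(D)=1$, so $h^0(K-D)=g-\deg D\ge\deg D'$. No non-zero section of $K-D$ vanishes on a whole fibre, since $H^0(Z-D)=0$. So some set of $\deg D'$ points of the general fibre imposes independent conditions on $K-D$. The monodromy of $f$ is the full symmetric group, so every such set does. Thus $h^0(D+D')=1$. The negative part is non-zero and disjoint from $D+D'$, and (b) follows.

We have $\Hom(L_2,L_1)=H^0(D_{23}-D_{13})=0$, and $L_2$ meets $L_1$. So $E$ is a non-split extension of $E/L_1$ by $L_1$. For $L\neq L_1$ the map $L\to E/L_1$ therefore vanishes somewhere, which is the inequality in (c). Equality means that $L=(E/L_1)(-q)$ for a point $q$. In that case the extension class in $H^0(K\otimes N_1)^*$ is a non-zero multiple of evaluation at $q$. Since $h^0(K\otimes N_1)\ge2$, there are finitely many such $q$. For each of them $H^0(N_1^{-1}(q))=H^0(N_1^{-1})=0$, so $q$ determines $L$.
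\end{proof}

We now make a sheaf on $\ell C\subset T^*C$. Choose a chain $E=E_0\subset E_1\subset\dots\subset E_m$ by elementary modifications at distinct points. Each of these allows a simple pole in the direction of a chosen line in the fibre of $E$.

If $\ell\ge3$ we make one, two or three modifications, at general points and in general directions. A modification made between $E_{a-1}$ and $E_a$ raises $\sum\deg E_a$ by $\ell-a$, so we can raise this sum by any amount from $1$ to $2\ell$.

If $\ell=2$ we make the first $c$ of the following four modifications: at a general point, in a general direction; at a point of $D_{34}-p_1$, along $L_3=L_4$; at a point of $D_{23}$, along $L_2=L_3$; at a point of $D_{24}-p_2$, along $L_2=L_4$. We allow $1\le c\le4$ if $\delta_1=0$, and $0\le c\le3$ if $\delta_1=1$.

In both cases let $B$ be the sum of the general points used. Put
\[
V=\bigoplus_{a=0}^{m}E_a\otimes T^a,
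\]
with the Higgs field given by the inclusions. Let $A_i\subset V$ be the saturated Higgs subsheaf of rank $\ell$ generated by $L_i$. Since we may also twist $E$ by a line bundle, $V$ can be given any degree.

Set $\mu_a=\mu(E_a\otimes T^a)-\mu(V)$. These numbers have sum zero, and $\mu_a-\mu_{a+1}\ge2g-4\ge2$. Consequently
\begin{equation}\label{sums}
\mu_0+\dots+\mu_{b-1}\ge1\qquad(0<b<\ell).
\end{equation}
For a line subbundle $L\subset E$, let $\delta^a(L)$ be the invariant $\delta$ of its saturation in $E_a$. By $E_a/L$ we mean the quotient by that saturation.

\begin{lemma}\label{chain}
All the numbers $\delta^a(L)$ are non-negative, $V$ is stable, and $\Hom(A_i,V/A_i)=0$.
\end{lemma}

\begin{proof}
A modification lowers $\delta$ by one if it is made along $L$, and raises it by one otherwise. If $\delta(L)\ge3$ then, by parity, $\delta(L)$ is at least the number of modifications. The subbundles with $\delta(L)\le2$ are finite in number, so no general modification is along one of them. For $\ell=2$ and $L\ne L_1$ this gives $\delta^1(L)\ge(2-\delta_1)+2-c\ge0$ when $c\ge 1$. Finally no modification is along $L_1$. So the $\delta^a(L)$ are non-negative, and for each $L$ they are not all zero.

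Stability may be tested on saturated graded subsheaves $V'$. The ranks $\rho_a$ of their graded pieces are non-decreasing, and the pieces of rank one come from a single $L$. So
\[
\deg V'-\mu(V)\operatorname{rk}V'=\sum\rho_a\mu_a-\tfrac12\sum_{\rho_a=1}\delta^a(L).
\]
This is negative by \eqref{sums} if $\rho_a$ is not constant, and by the previous paragraph if all $\rho_a=1$.

A homomorphism $A_i\to V/A_i$ is determined by its components $L_i\to(E_a/L_i)\otimes T^a$. The component with $a=0$ is a section of $N_i$, so it vanishes. For $a\ge1$ it is a section of $N_i(B_i+B)\otimes T^a$. Here $B_i$ is the sum of the non-general points at which the modification is not along $L_i$. One has $\deg B_1\le3-\delta_1$, and $\deg B_i\le1$ for $i>1$. Thus $N_i(B_i)\otimes T^a$ has negative degree. Adding the general divisor $B$ of degree $\le g$ creates no sections.
\end{proof}

\begin{lemma}\label{stable}
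For a suitable degree of $V$, there is a stable nilpotent Higgs bundle $F\supset V$ of rank $n$ and degree $e$, such that $G=F/V$ is a bundle with zero Higgs field and $\Hom(V,G)=0$.
\end{lemma}

\begin{proof}
If $n=2\ell$, take $F=V$. Otherwise put $r=n-2\ell$ and $\ex(X)=\deg X-(e/n)\operatorname{rk}X$. Choose $V$ with $-1\le\ex(V)<0$. Let $G$ be a general bundle of rank $r$ with $\ex(G)=-\ex(V)$. We use two standard properties of general bundles. For a fixed line bundle $L$, one of $H^0(G\otimes L)$ and $H^1(G\otimes L)$ vanishes. Also $\mu(G/G')-\mu(G')\ge g-1$ for every proper non-zero subbundle $G'$ \cite{La}.

By \eqref{sums}, $\mu(G)\le\mu(V)+\frac54\le\mu(E)+\frac14$. So there are no non-zero maps to $G$ from $L_1$ or $E/L_1$, and therefore none from $E$ or $V$. Moreover $\chi(G^*\otimes E\otimes K)>0$, and for each of the finitely many $L$ with $\delta(L)\le2$ the space $\Hom(G,L\otimes K)$ has at most half this dimension. Choose $\gamma:G\to E\otimes K$ lying in none of these subspaces. Let $F=G\oplus V$, with $\gamma$ added to the Higgs field. Then $F$ is again graded.

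Let $F'=G'\oplus V'$ be a proper non-zero saturated graded subsheaf. We must show that $\ex(F')<0$. If $V'\ne0$ then $\ex(V')<0$. If $G'$ has rank $r'$ with $0<r'<r$, then
\[
\ex(G')\le\frac{r'}{r}\bigl(1-(r-r')(g-1)\bigr)<0 .
\]
It remains to treat $G'=G$. Then $F/F'=\bigoplus_{a<b}(E_a/L)\otimes T^a$ for some $1\le b\le\ell$, where $\gamma$ factors through $L\otimes K$. Hence $\delta(L)\ge3$, and
\[
\ex(F/F')\ge\sum_{a<b}\bigl(\mu_a+\tfrac12\delta^a(L)\bigr)-\frac b{2\ell}\ge\frac32-\frac12>0 .\qedhere
\]
\end{proof}

The next lemma is where topology enters.

\begin{lemma}\label{first}
Suppose that $\N$ is a topological product over a disc near $x=[F]$. Then $V$, together with its four subsheaves $A_i$, deforms over $\C[u]/u^2$ on the curve \eqref{ufamily}.
\end{lemma}

\begin{proof}
Let $Y_i$ be the deformation space of the filtered sheaf $A_i\subset V\subset F$ on the surfaces $S_t$, where $A_i$ and $V/A_i$ are required to stay on $\ell C$, and $G$ on $C$. Since $\Hom(A_i,V/A_i)=\Hom(V,G)=0$, the map which forgets the filtration is injective on tangent spaces. So we may view $Y_i$ as a closed subgerm of $(\N,x)$.

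We count dimensions as stacks. By Laumon's theorem \cite{L}, nilpotent Higgs bundles of rank $j$ form a stack of pure dimension $j^2(g-1)$. The sheaves $A_i$ and $V/A_i$ are invertible on $\ell C$ along some circle. So the regluing of \S2 lifts $\partial_t$ to a holomorphic field on their versal deformation spaces, which are therefore products with the $t$-line. By Serre duality on $T^*C$ we have $\Ext^2(V/A_i,A_i)=\Ext^2(G,V)=0$. Hence the stack of filtered sheaves is smooth over that of the graded pieces. An extension of sheaves of multiplicities $j$ and $j'$ contributes $jj'(2g-2)$ to the relative dimension. With $r=n-2\ell$, we find that $Y_i$ has pure dimension
\[
1+(2\ell^2+r^2)(g-1)+(\ell^2+2\ell r)(2g-2)=1+n^2(g-1).
\]
By the hypothesis and Laumon's theorem, this is also the dimension of $\N$ near $x$. So $Y_i$ is a union of local branches of $\N$.

Write a small neighborhood of $x$ as a topological product $\Omega\times\mathbb D$, with $\Omega\subset\N_0$. A complex space is locally irreducible wherever it is a topological manifold. So $Y_i$ meets the dense open set $\Omega_{\rm reg}\times\mathbb D$ in an open and closed subset, and is the closure of that subset. Thus each $Y_i$ is a product with $\mathbb D$, and so is $Y=\bigcap Y_i$. In particular the Milnor fibre of $t$ on $(Y,x)$ has the cohomology of a point.

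At a point of $Y$ the four filtrations have the same term $V$, because $\Hom(V,G)=0$. This sheaf lies on $\ell C$, since $A_1$ and $A_2$ generate it generically. Let $Y'$ be the miniversal deformation space of $(V;A_1,\dots,A_4)$ on the curves \eqref{ufamily}, over the $u$-line. The vanishing of $\Ext^2(G,V)$ shows that $Y$ is, up to nilpotents, smooth over the pull-back of $Y'$ by $u=t^m$. So the Milnor fibre of $u$ on $Y'$ also has the cohomology of a point, and its monodromy has Lefschetz number $1$.

A'Campo's theorem (\cite{A}; see also \cite{GLN}) states that on any complex analytic germ this Lefschetz number is zero if the function lies in the square of the maximal ideal. Hence $Y'$ has a tangent vector on which $du=1$.
\end{proof}

By a \emph{splitting} of $\eta$ we mean a pair of rational sections $\sigma,\sigma'$ of $T^\ell$, over $U$ and $U'$ respectively, with $\sigma-\sigma'=\eta$. Two splittings differ by a rational section of $T^\ell$ on $C$.

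\begin{lemma}\label{split}
A deformation as in Lemma \ref{first} gives a splitting of $\eta$ whose poles are bounded by $\Ram-p_1-p_2+B$.
\end{lemma}

\begin{proof}
Over each of the affine sets $U$ and $U'$, trivialize the deformation of $V$ as a vector bundle. The deformation of $A_i$ is then given by an $\OO_C$-linear map $A_i\to V/A_i$. Let $h_i$ and $h_i'$ be its components $L_i\to(E_m/L_i)\otimes T^m$ in the two charts. The trivializations differ by $1+u\mathcal D$, where $\mathcal D$ obeys the Leibniz rule for $\eta y^m\partial_z$. In local frames the component $E\to E_m\otimes T^m$ of $\mathcal D$ is $\eta\partial_z+X$, for a matrix $X$ of rational functions. If $e_i$ is a local generator of $L_i$, we get
\[
h_i(e_i)-h_i'(e_i)\equiv\eta\,\partial_ze_i+Xe_i\pmod{e_i}.
\]
Let $\dot f$ be the variation of the cross-ratio when $e_i$ is replaced by $e_i+uh_i(e_i)$, and define $\dot f'$ likewise. These are rational sections of $f^*T_{\PP^1}\otimes T^m$. The matrix $X$ does not affect cross-ratios, so $\dot f-\dot f'=\eta\,df$. Thus $\dot f/df$ and $\dot f'/df$ form a splitting.

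It remains to show that $\dot f$ has poles bounded by $B$ and vanishes at $p_1$ and $p_2$, as far as these points lie in the chart. The same argument applies to $\dot f'$. Let $[ij]=e_i\wedge e_j$, a local equation of $D_{ij}$. The products $[12][34]$, $[13][24]$, $[14][23]$ span the base point free pencil which defines $f$. So $\dot f$ is regular wherever their variations are. It vanishes if in addition one of the products vanishes together with its variation.

Away from the modifications the $h_i(e_i)$ are regular sections of $E$, so $\dot f$ is regular. At $p_1$ both factors of $[12][34]$ vanish, and hence so does the variation of their product. The same holds for $[13][24]$ at $p_2$. At a point of $B$ the $h_i(e_i)$ have at most simple poles. Finally consider a modification along $L_a=L_b$ at a point of $D_{ab}$, and let $c,d$ be the other two indices. We may take $h_a(e_a)$ and $h_b(e_b)$ regular, while $h_c(e_c)$ and $h_d(e_d)$ have at most simple poles in the direction $L_a=L_b$. So only the variation of $[cd]$ can have a pole, and it is cancelled by the zero of $[ab]$.
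\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm (ii)}]
Suppose that $\N$ is a topological product near every stable point of $\N_0$. Carry out the construction for each $p_1\in\Ram-p_2$, with the same general divisor $B$. By Lemma \ref{pencil} there is at most one splitting of $\eta$ with poles bounded by $\Ram-p_2+B$. So the splittings given by Lemmas \ref{first} and \ref{split} all coincide, and their poles are bounded by $B$.

Now repeat the argument with a general divisor $B'$ disjoint from $B$. The bundle $T^\ell(B+B')$ has negative degree, so we obtain the same splitting. It therefore has no poles, and $\eta$ is a coboundary. This contradicts Lemma \ref{normal}.
\end{proof}

\sect{Concluding Remarks and Open Questions}
The argument of \S2 uses the surface only through \eqref{theta}. For $m=1$ that formula holds for the degeneration of any ``tape'' in the sense of \cite[\S4]{DEL} to the split one, since the gluing automorphisms act trivially on the associated graded ring. So for tapes of multiplicity at most three, with any normal bundle, the homeomorphism type of the moduli space of semistable sheaves of numerical rank one does not depend on the multiple structure.

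Theorem \ref{main}(ii) concerns the family, and we have not proved that for $n\ge2\ell$ the two cones are non-homeomorphic as abstract spaces. We expect this to be so. A proof would seem to require a topological characterization of the branches $Y_i$ among all the branches of the cone. It would also be interesting to know whether Corollary \ref{ambient} holds for the singular spaces $\overline\M$ which arise when $k$ and $n$ have a common factor.

\renewcommand{\refname}{\normalsize References.}
\end{document}
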